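\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diam}{diam}

\title{The scaling limit of the giant component in sparse random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n,m)$ be the uniform random planar graph with $n$ labelled vertices and $m$ edges. We determine the scaling limit of its largest component throughout the weakly supercritical and intermediate regimes, that is, for $m-n/2\gg n^{2/3}$ and $m\le(1-\varepsilon)n$. After all distances are divided by $(2m-n)^{1/4}(n-m)^{1/6}$, this component converges to a constant multiple of the Brownian sphere in the Gromov--Hausdorff--Prokhorov sense. In particular, its diameter has order $n^{5/12}$ for every fixed average degree strictly between $1$ and $2$.
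\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
The random graph $G(n,m)$ of Erd\H{o}s and R\'enyi \cite{ER} acquires a giant component when $m$ passes $n/2$. Distances in the largest component are understood at every stage of this transition, usually in the language of the binomial model. Write $m=n/2+s$. In the critical window $s=O(n^{2/3})$ the diameter has order $n^{1/3}$, and the scaling limit was found by Addario-Berry, Broutin, and Goldschmidt \cite{ABG}. Beyond the window the diameter falls: it has order $(n/s)\log(s^3/n^2)$ for $n^{2/3}\ll s=O(n)$ \cite{DKLP,RW}.

Random planar graphs have been studied intensively since the work of McDiarmid, Steger, and Welsh \cite{MSW} and of Gim\'enez and Noy \cite{GN}. Let $P(n,m)$ be uniformly distributed on the planar graphs with vertex set $[n]$ and $m$ edges, and let $L_1$ be its largest component. Kang and {\L}uczak \cite{KL} showed that $P(n,m)$ has two phase transitions, at $m\sim n/2$ and at $m\sim n$. We work between them and assume, for an arbitrary fixed $\varepsilon>0$, that
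\begin{equation}\label{eq:range}
(2m-n)\,n^{-2/3}\to\infty\qquad\text{and}\qquad m\le(1-\varepsilon)n .
\end{equation}
This range consists of the \emph{weakly supercritical} regime $n^{2/3}\ll m-n/2\ll n$ and the \emph{intermediate} regime, in which the average degree tends to a constant in $(1,2)$. The component structure there is known. We write \emph{whp} for `with probability tending to $1$'.

\begin{thm}[\cite{KL,KMS}]\label{thm:known}
There is an absolute constant $c_0>0$ such that, under \eqref{eq:range}, whp
\[
v(L_1)=(1+o(1))(2m-n)\qquad\text{and}\qquad e(L_1)-v(L_1)=(1+o(1))\,c_0\,\frac{2m-n}{(n-m)^{2/3}} .
\]
The second largest component has $O_p(n^{2/3})$ vertices.
\end{thm}

Kang and Missethan \cite{KM} described the cycles and blocks of $L_1$ in the weakly supercritical regime. Much less is known about distances. For $m\le n/2+O(n^{2/3})$ the graph $G(n,m)$ is planar with probability bounded away from $0$ \cite{LPW}, so bounds for $G(n,m)$ carry over. For connected planar graphs with $\lfloor\mu n\rfloor$ edges and $1<\mu<3$, Chapuy, Fusy, Gim\'enez, and Noy \cite{CFGN} proved that the diameter is $n^{1/4+o(1)}$ whp. In the range \eqref{eq:range}, to our knowledge, even the exponent of the diameter had not been determined. We find the exact order and the full scaling limit.

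\subsection{Main results}
We view a connected graph as a metric measure space, with the graph distance and the uniform probability measure on its vertices. For such a space $X$ and $a>0$, we write $a\cdot X$ for $X$ with all distances multiplied by $a$. Let $\Sph$ be the Brownian sphere of Le Gall \cite{LG} and Miermont \cite{Mi}. The symbol $\Rightarrow$ denotes convergence in distribution in the Gromov--Hausdorff--Prokhorov (GHP) topology.

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa>0$ such that, whenever $m=m(n)$ satisfies \eqref{eq:range}, the largest component of $P(n,m)$ satisfies
\[
\frac{1}{(2m-n)^{1/4}(n-m)^{1/6}}\cdot L_1\ \Rightarrow\ \kappa\cdot\Sph .
\]
\end{thm}

\begin{coro}\label{cor:diam}
Under \eqref{eq:range}, the ratio $\diam(L_1)/\bigl((2m-n)^{1/4}(n-m)^{1/6}\bigr)$ converges in distribution to $\kappa\diam(\Sph)$. In particular:
\begin{enumerate}
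\item if $m=n/2+s$ with $n^{2/3}\ll s\ll n$, then $\diam(L_1)=\Theta_p(s^{1/4}n^{1/6})$;
\item if $2m/n$ tends to a constant in $(1,2)$, then $\diam(L_1)=\Theta_p(n^{5/12})$.
\end{enumerate}
The distance between two independent uniform vertices of $L_1$ has the same order.
\end{coro}

The two models thus move in opposite directions when they leave the critical window. The diameter of the giant component shrinks from $n^{1/3}$ to $\log n$ in $G(n,m)$, and grows from $n^{1/3}$ to $n^{5/12}$ in $P(n,m)$.

We derive Theorem~\ref{thm:main} from a statement about connected graphs. Let $H(n,\ell)$ be uniformly distributed on the connected planar graphs with vertex set $[n]$ and $n+\ell$ edges.

\begin{thm}\label{thm:conn}
There is an absolute constant $\kappa_0>0$ such that, if $\ell\to\infty$ and $\ell=O(n^{1/3})$, then
\[
\ell^{1/4}n^{-1/2}\cdot H(n,\ell)\ \Rightarrow\ \kappa_0\cdot\Sph .
\]
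\end{thm}

No lower bound is needed on the rate at which $\ell$ grows.

\subsection{Related work}
The closest results concern \emph{cubic} planar graphs. Albenque, Fusy, and Leh\'ericy \cite{AFL} and, independently, Stufler \cite{St1,St2} proved that these converge to the Brownian sphere at scale $n^{1/4}$. Both proofs treat the graph as first-passage percolation on its largest $3$-connected component. They build on the work of Curien and Le Gall \cite{CLG} on modified distances and of Addario-Berry and Albenque \cite{AA} on simple triangulations. We use their theorems (Theorem~\ref{thm:cubic}) and this point of view. For recent results on non-separable planar maps see \cite{St3}.

For \emph{maps}, that is, embedded graphs, Curien, Kortchemski, and Marzouk \cite{CKM} studied the sparse regime through cubic kernels with exponential edge lengths. They conjectured a Brownian sphere limit at scale $n^{1/2}f^{-1/4}$ for planar maps with $n$ edges and $f$ faces. Kortchemski and Marzouk \cite{KoM} proved such a limit for bipartite maps. These results do not transfer to graphs, because the number of embeddings of a planar graph varies by exponential factors.

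\subsection{Key techniques}
We follow the core--kernel approach in the form developed by Kang and Missethan \cite{KM}. They condition on the kernel and on the number of subdividing vertices, so that the core is generated by a P\'olya urn, and they study the kernel by counting local insertions. In \cite{KM} the urn supplies extreme values, and hence cycle lengths. We use it to turn the whole core into first-passage percolation on the kernel. Their count of bridges, extended to cuts with two edges, locates the $3$-connected part of the kernel. A further insertion argument controls the lengths of the pieces attached to it.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and lists the results we quote, and Section~\ref{sec:strategy} explains the strategy. Sections~\ref{sec:lengths}--\ref{sec:core} state our results on random edge lengths, cubic kernels, non-cubic kernels, and the core. The main theorems are proved in Section~\ref{sec:mainproofs} and the auxiliary results in Section~\ref{sec:auxproofs}. Section~\ref{sec:discussion} describes what remains open.

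\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a multigraph $G$, and $\lambda(G)$ for its number of loops. For a vertex set $A$, let $\partial A$ be the set of edges leaving $A$, and let $i_A(e)\in\{0,1,2\}$ be the number of ends of the edge $e$ in $A$. A \emph{bond} is an edge cut both of whose sides are connected. The symbols $O_p,\Omega_p,\Theta_p,o_p$ have their usual meaning, and $C,c$ denote positive constants that may change from line to line.

Suppose a limit statement holds conditionally on a parameter, along every deterministic sequence of typical values of that parameter. Then it holds unconditionally, as one sees by choosing a worst value for each $n$ (compare \cite[Lemma 3.2]{KM}). We use this without comment.

\subsection{Core, kernel, and weights}
Let $H$ be a connected graph with \emph{excess} $\ell=e(H)-v(H)\ge1$. Its \emph{core} is obtained by repeatedly deleting leaves. Its \emph{kernel} is the multigraph obtained from the core by suppressing all vertices of degree two. The kernel has $2\ell-d$ vertices and $3\ell-d$ edges for some $d\ge0$, called the \emph{deficiency}. It is cubic exactly when $d=0$.

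We count multigraphs up to isomorphism, giving $K$ the \emph{weight} $1/|\Aut K|$, where automorphisms act on half-edges. If $K$ has $e$ edges, there are $2^ee!/|\Aut K|$ distinguishable ways to number and orient them. Sampling by weight is therefore the same as sampling uniformly with labelled half-edges. It agrees with the compensation factor of \cite{JKLP} and, for simple graphs, with uniform sampling of vertex-labelled graphs. If each $K$ can be marked in $b(K)$ ways, the marked objects have total weight $\sum_K b(K)/|\Aut K|$. Reversible constructions preserve total weight.

Let $a_{\ell,d}$ be the total weight of the connected planar multigraphs with minimum degree at least three, excess $\ell$, and deficiency $d$. Let $K_{\ell,d}$ be one of them, sampled by weight, and put $a_\ell=a_{\ell,0}$. It is known \cite{KL,NRR} that, for constants $c,\rho>0$,
\begin{equation}\label{eq:count}
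a_\ell=(c+o(1))\,\ell^{-7/2}\rho^{-\ell}.
\end{equation}

\subsection{Metric measure spaces}
Given positive edge lengths $\xi=(\xi_e)$ on a connected multigraph $G$, let $\xi(P)$ be the length of a path $P$ and $d_\xi$ the resulting distance. We write $G^\xi$ for $V(G)$ with the metric $d_\xi$ and the uniform measure. The graph distance is $\dgr$. We use three standard facts.

\begin{itemize}
\item[(M1)] Each of the following changes a finite metric measure space by $O(\eta)$ in GHP distance: changing all distances by at most $\eta$; moving mass over distances at most $\eta$; passing to an $\eta$-dense subset that carries all the mass.
\item[(M2)] If a space is partitioned into sets $A_i$ of diameter at most $\eta$ and $\sum_i|\mu(A_i)-\mu'(A_i)|\le\eta$, then $\mu$ and $\mu'$ are within Prokhorov distance $\eta$.
\item[(M3)] If $X_n\Rightarrow c\cdot\Sph$ and $\eta>0$, then $X_n$ can be partitioned into $O_p(1)$ sets of diameter at most $\eta$. Moreover, the least mass of a ball of radius $\eta$ in $X_n$ is $\Omega_p(1)$, because the measure on $\Sph$ has full support.
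\end{itemize}

\subsection{Known results}
Let $M_k$ be a uniformly random $3$-connected cubic planar graph on $2k$ labelled vertices. We call a probability law on $(0,\infty)$ \emph{admissible} if it has a finite exponential moment.

\begin{thm}\label{thm:cubic}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite{AFL,St1,St2})} Let $\nu$ be admissible and supported on $[\eta,\infty)$ for some $\eta>0$. If the edges of $M_k$ receive independent lengths $\xi_e$ with law $\nu$, then $k^{-1/4}\cdot M_k^\xi\Rightarrow c_\nu\cdot\Sph$ for a constant $c_\nu>0$.
\item[(b)] \textup{(\cite{AFL})} With the graph distance, the random connected cubic planar multigraph satisfies $\ell^{-1/4}\cdot K_{\ell,0}\Rightarrow c\cdot\Sph$ for a constant $c>0$.
\end{enumerate}
\end{thm}

By Whitney's theorem, $M_k$ has a unique embedding up to reflection. Choose one of the two at random and let $T_k$ be the dual, a simple triangulation with $k+2$ vertices and $2k$ faces. Rooted at a random directed edge, $T_k$ is uniform among such rooted triangulations.

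\begin{thm}[\cite{Tu,GWo}]\label{thm:tri}
The number $t_i$ of rooted simple triangulations with $i+3$ vertices satisfies $t_i=(c+o(1))i^{-5/2}(256/27)^i$. Whp $T_k$ has maximum degree $O(\log k)$.
\end{thm}

\begin{thm}[{\cite[Section 8.1]{Ta}}]\label{thm:tal}
Let $(\xi_e)$ be finitely many independent variables in $[0,b]$. Let $f=\min_{P\in\mathcal P}\sum_{e\in P}\xi_e$, where $\mathcal P$ is a non-empty family of sets of size at most $h$. Then $f$ differs from its median by $x$ or more with probability at most $4\exp(-x^2/(4hb^2))$.
\end{thm}

\section{Proof strategy}\label{sec:strategy}

\subsection{The scale}
The core of $H(n,\ell)$ has about $\sqrt{3\ell n}$ vertices, spread over about $3\ell$ kernel edges. By the urn description, these edges have lengths close to $\theta E_e$, where $\theta=\sqrt{n/(3\ell)}$ and the $E_e$ are independent exponential variables. If the kernel with lengths $E_e$ resembles a Brownian sphere of size $\ell^{1/4}$, then the core has size $\theta\ell^{1/4}\asymp n^{1/2}\ell^{-1/4}$. The trees attached to the core carry almost all the mass, but they are too low to affect distances.

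\subsection{Cubic kernels}
A cubic kernel is a large $3$-connected graph whose edges are replaced by networks. The networks are independent apart from a conditioning that costs a polynomial factor. We show that distances in the $3$-connected graph are concentrated with superpolynomially small error probability, so the conditioning can be ignored.

\subsection{Vertices of larger degree}
The kernel is cubic whp in the weakly supercritical regime \cite{KMS}, but not in the intermediate regime. Splitting a vertex of degree four gives a cubic kernel with a biased law, because sometimes two and sometimes three of the splittings are planar. A bounded bias could still change the law of the limit. We therefore prove that the bias tends to a constant.

\section{Random edge lengths}\label{sec:lengths}

The first lemma compares lengths with numbers of edges, for all paths at once.

\begin{lem}\label{lem:paths}
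Let $\nu$ be admissible and $\Delta\in\mathbb N$. There is a constant $C$ with the following property. Let $G$ be a connected multigraph with at most $N$ edges and maximum degree at most $\Delta$, with independent lengths $\xi_e$ of law $\nu$. With probability $1-N^{-\omega(1)}$, every path $P$ satisfies
\begin{equation}\label{eq:paths}
\xi(P)\le C\bigl(e(P)+\log^2N\bigr)\qquad\text{and}\qquad e(P)\le C\bigl(\xi(P)+\log^2N\bigr).
\end{equation}
Suppose that \eqref{eq:paths} holds, $\eta\le1/(C+1)$, and $|\xi'_e-\xi_e|\le\eta(\xi_e+1)$ for all $e$. Then, for all pairs of vertices,
\begin{equation}\label{eq:stable}
|d_{\xi'}-d_\xi|\le(C+1)\eta\,(d_\xi+\log^2N).
\end{equation}
\end{lem}

Exponential lengths are not bounded away from zero, so we need a slight extension of Theorem~\ref{thm:cubic}(a).

\begin{lem}\label{lem:zero}
Theorem~\ref{thm:cubic}(a) holds for every admissible law $\nu$.
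\end{lem}

\begin{lem}\label{lem:conc}
Let $\nu$ be admissible. For every connected cubic graph $M$ with $2k$ vertices and diameter at most $k^{3/10}$ there is a deterministic function $\bar d_M$ on pairs of vertices with the following property. For independent lengths $\xi_e$ of law $\nu$, we have $\max|d_\xi-\bar d_M|\le k^{1/5}$ with probability $1-k^{-\omega(1)}$, uniformly in $M$.
\end{lem}

The next lemma lets us change the measure. Projections of mass of this kind were used by Addario-Berry and Wen \cite{AW}.

\begin{lem}\label{lem:mass}
Let $G_n$ be random connected multigraphs with random lengths $\xi$, and suppose that $s_n^{-1}\cdot G_n^\xi\Rightarrow c\cdot\Sph$. Suppose also that, for a constant $C$, whp $d_\xi\le C\dgr+o(s_n)$ and $\dgr\le Cd_\xi+o(s_n)$ for all pairs. Let $\mu_n$ be random probability measures on $V(G_n)$ such that
\[
\mu_n(A)=|A|/v(G_n)+o_p(1)
\]
whenever the set $A=A_n$ is a function of $G_n$. Then the convergence still holds with $\mu_n$ in place of the uniform measure.
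\end{lem}

\section{Random cubic kernel}\label{sec:cubic}

\begin{definition}
A \emph{network} $N$ is a connected multigraph with two ordered \emph{poles} of degree one, whose other (\emph{inner}) vertices have degree three, and which stays planar when an edge joining the poles is added. Its \emph{size} $|N|$ is half its number of inner vertices. The \emph{trivial} network is a single edge.
\end{definition}

Take a $3$-connected cubic planar graph $M$ with oriented edges, and replace each edge $e$ by a network $N_e$, identifying the poles with the ends of $e$. The result is a connected cubic planar multigraph. We call $M$ a \emph{skeleton} of it if every $N_e$ has at most $\ell^{3/4}$ inner vertices, where $2\ell$ is the total number of vertices.

\begin{lem}\label{lem:skeleton}
Whp $K_{\ell,0}$ has a skeleton. For large $\ell$ a skeleton is unique when it exists.
\end{lem}

From now on $M$ denotes the skeleton, with its edges numbered and oriented at random, and $2k=v(M)$.

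Merging the two pole edges turns a non-trivial network into a cubic multigraph with a directed root edge. So the networks of size $i\ge1$ have total weight at most $6ia_i$, where automorphisms are required to fix the poles. By \eqref{eq:count} we can define a random network $\mathbf N$ by
\[
\PP[\mathbf N=N]=\frac{\rho^{|N|}}{D\,|\Aut N|},\qquad\text{where}\qquad D=\sum_N\frac{\rho^{|N|}}{|\Aut N|}<\infty .
\]
We have $\PP[|\mathbf N|=i]=O(i^{-5/2})$, so $\EE|\mathbf N|<\infty$. Put $\alpha=(1+3\,\EE|\mathbf N|)^{-1}$.

In the \emph{free model} $\PP_k$ we take $M=M_k$ and substitute independent copies of $\mathbf N$ for its edges. Both there and in $K_{\ell,0}$, the edges of the resulting multigraph carry independent exponential lengths $E_e$ of mean one. Let $\mathcal B$ be the event that every network has at most $\ell^{3/4}$ inner vertices.

\begin{lem}\label{lem:free}
Given that $K_{\ell,0}$ has a skeleton with $2k$ vertices, $M$ is distributed as $M_k$, and the networks are exchangeable and independent of $M$. Moreover, the following hold.
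\begin{enumerate}
\item[(a)] If events $\mathcal E_k$ satisfy $\max_{k\le\ell}\PP_k[\mathcal E_k\cap\mathcal B]=\ell^{-\omega(1)}$, then whp $\mathcal E_k$ fails in $K_{\ell,0}$ for $k=v(M)/2$.
\item[(b)] Let $g_e$, for $e\in E(M)$, be functions on networks that may depend on $M$ and satisfy $0\le g_e(N)\le C(|N|+1)$. Then in $K_{\ell,0}$ we have $\sum_eg_e(N_e)=\sum_e\EE g_e(\mathbf N)+o_p(\ell)$, the expectation being over $\mathbf N$ only.
\end{enumerate}
In particular, $k=(\alpha+o_p(1))\ell$.
\end{lem}

\begin{lem}\label{lem:pole}
The distance between the poles of $\mathbf N$, measured with independent exponential edge lengths, has an admissible law.
\end{lem}

Counterparts of these three lemmas for the graph distance appear in \cite{AFL,St1}. We give direct proofs whose only enumerative input is \eqref{eq:count}. They lead to the following limit.

\begin{thm}\label{thm:kernel0}
There are constants $\kappa_1>0$ and $\lambda_0$ such that $\ell^{-1/4}\cdot K_{\ell,0}^E\Rightarrow\kappa_1\cdot\Sph$ and $\lambda(K_{\ell,0})=(\lambda_0+o_p(1))\ell$.
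\end{thm}

The statement about loops is a version of a result in \cite{KM}.

\section{Non-cubic kernels}\label{sec:noncubic}

A \emph{resolution} of a kernel replaces each vertex by a tree whose inner vertices have degree three and whose leaves are the half-edges at that vertex. For instance, a vertex of degree four can be resolved in three ways. Let $\res(K)$ be the number of planar resolutions of $K$. If $K$ is planar, then $\res(K)\ge1$, since we can resolve each vertex inside a plane drawing.

A resolution of a kernel of deficiency $d$ is the same as a cubic multigraph $K^*$ with an acyclic set $S$ of $d$ edges, the kernel being $K^*/S$. Hence, for every isomorphism invariant $\varphi$,
\begin{equation}\label{eq:res}
a_{\ell,d}\,\EE\varphi(K_{\ell,d})=a_\ell\,\EE\sum_S\frac{\varphi(K_{\ell,0}/S)}{\res(K_{\ell,0}/S)},
\end{equation}
where $S$ runs over the acyclic sets of $d$ edges. In particular,
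\begin{equation}\label{eq:adbound}
a_{\ell,d}\le a_\ell\,(3\ell)^d/d!\,.
\end{equation}

The number of planar resolutions is governed by flips in the dual triangulation.

\begin{definition}
Let $ab$ be an edge of $T_k$, lying in the faces $abc$ and $abc'$. Its \emph{quadrangle} is the cycle $acbc'$. The edge is \emph{flippable} if $c$ and $c'$ are not adjacent. Otherwise $a,b,c,c'$ span a $K_4$, whose other two faces $acc'$ and $bcc'$ contain $k-2$ vertices of $T_k$ in total. Name the ends so that $bcc'$ contains no more vertices than $acc'$, say $i$ of them. We call $i$ the \emph{order} of the edge. Its \emph{disc} is the union of the regions $abc$, $abc'$, and $bcc'$. The disc is bounded by a triangle and consists of $2i+3$ faces.
\end{definition}

The next lemma is close to results of Gao and Wang \cite{GWa}. We include a short proof.

\begin{lem}\label{lem:flip}
Let $u_i$ be the number of edges of $T_k$ of order $i$. For fixed $i$, the ratio $u_i/k$ converges in probability to a constant. Moreover, $\EE\sum_{i>J}u_i=O(kJ^{-3/2})$ uniformly in $J\ge1$.
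\end{lem}

\begin{lem}\label{lem:contract}
For fixed $d$, we can couple $K_{\ell,d}$ and $K_{\ell,0}$ so that whp the former arises from the latter by contracting $d$ edges.
\end{lem}

\begin{thm}\label{thm:kernel}
For every fixed $d$, Theorem~\ref{thm:kernel0} holds for $K_{\ell,d}$, with the same constants.
\end{thm}

\section{Random core}\label{sec:core}

In this section $\ell\to\infty$, $\ell=O(n^{1/3})$, and $H=H(n,\ell)$. Let $d$ be the deficiency of the kernel of $H$ and $j$ the number of vertices of its core. Put $\theta=\sqrt{n/(3\ell)}$ and note that $\theta=\Omega(\ell)$. Estimates like the following go back to \cite{KL}.

\begin{lem}\label{lem:dj}
We have $d=O_p(1)$ and $j=(1+o_p(1))\sqrt{3\ell n}$.
\end{lem}

In the next two lemmas we condition on a fixed value of $d$ and on a value $j=(1+o(1))\sqrt{3\ell n}$. For a kernel edge $e$, let $L_e$ be the length of the corresponding path or cycle in the core.

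\begin{lem}\label{lem:urn}
We can couple $H$ with $K_{\ell,d}$ and independent exponential lengths $E_e$ so that, for some $\eta_n\to0$, whp the kernel of $H$ is $K_{\ell,d}$ and
\[
|L_e/\theta-E_e|\le\eta_n(E_e+1)\qquad\text{for every edge }e.
\]
\end{lem}

\begin{lem}\label{lem:trees}
Let $Y_v$ be the number of vertices in the tree attached to the core vertex $v$, including $v$. All these trees have height $o_p(\theta\ell^{1/4})$. If $A$ is a set of core vertices determined by the core, then $\sum_{v\in A}Y_v/n=|A|/j+o_p(1)$.
\end{lem}

\section{Proofs of main results}\label{sec:mainproofs}

\subsection{Proof of Theorem~\ref{thm:conn}}
By Lemma~\ref{lem:dj} we may condition on a fixed $d$ and on $j=(1+o(1))\sqrt{3\ell n}$. Take the coupling of Lemma~\ref{lem:urn} and write $K=K_{\ell,d}$. This multigraph has maximum degree at most $d+3$, so Lemma~\ref{lem:paths} applies to it. By Theorem~\ref{thm:kernel}, the diameter of $K^E$ is $O_p(\ell^{1/4})$. Hence \eqref{eq:stable} shows that the distance in the core between two kernel vertices is
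\[
\theta\bigl(d_E+o_p(\ell^{1/4})\bigr),
\]
uniformly over all pairs. Also $\max_eL_e=O(\theta\log\ell)$ whp.

Move half of the mass of each subdividing vertex to each end of its kernel edge. A set $A\subseteq V(K)$ determined by $K$ then has mass
\[
\frac1j\Bigl(|A|+\frac12\sum_ei_A(e)(L_e-1)\Bigr)=\frac1{6\ell}\sum_ei_A(e)E_e+o_p(1)=\frac{|A|}{v(K)}+o_p(1).
\]
Here we used $\theta/j\sim1/(3\ell)$, Chebyshev's inequality, and $\sum_ei_A(e)=3|A|+O(1)$. By Theorem~\ref{thm:kernel}, Lemma~\ref{lem:mass}, and (M1), the core of $H$, rescaled by $(\theta\ell^{1/4})^{-1}$, converges to $\kappa_1\cdot\Sph$.

The core is an isometric subgraph of $H$. Move the mass of each attached tree to its root. Lemma~\ref{lem:trees}, Lemma~\ref{lem:mass} applied to the core with unit lengths, and (M1) show that $H$ has the same limit. Since $\theta\ell^{1/4}=3^{-1/2}n^{1/2}\ell^{-1/4}$, the theorem holds with $\kappa_0=\kappa_1/\sqrt3$. \qed

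\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:known}, whp $L_1$ is the only component of largest order. Condition on its vertex set, of size $n_1$, on its excess $\ell$, and on the rest of the graph. A graph is planar if and only if all its components are, so $L_1$ is then distributed as $H(n_1,\ell)$.

For the typical values given by Theorem~\ref{thm:known} we have $\ell=\Theta(n_1n^{-2/3})$. Thus $\ell\to\infty$ by \eqref{eq:range}, and $\ell=O(n_1^{1/3})$ because $n_1\le n$. Moreover,
\[
n_1^{1/2}\ell^{-1/4}=(1+o(1))\,c_0^{-1/4}(2m-n)^{1/4}(n-m)^{1/6}.
\]
Theorem~\ref{thm:conn} gives the claim with $\kappa=\kappa_0c_0^{-1/4}$. \qed

\subsection{Proof of Corollary~\ref{cor:diam}}
The diameter and the law of the distance between two independent random points are continuous in the GHP topology. In $\Sph$, both the diameter and this distance are almost surely positive and finite. \qed

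\section{Proofs of auxiliary results}\label{sec:auxproofs}

\subsection{Proof of Lemma~\ref{lem:paths}}
There are at most $2N\Delta^h$ paths with $h$ edges. Fix one, say $P$. Since $\nu$ has an exponential moment, Markov's inequality gives
\[
\PP\bigl[\xi(P)>C(h+\log^2N)\bigr]\le(2\Delta)^{-h}\exp(-\log^2N)
\]
for large $C$. Since $\xi_e>0$, we can choose $t>0$ with $\EE\exp(-t\xi_e)\le\exp(-1)/(2\Delta)$, and then $\PP[\xi(P)<h/t]\le(2\Delta)^{-h}$. Sum the first bound over all paths and the second over all paths with $h\ge\log^2N$. This proves \eqref{eq:paths}.

For the second part, every path satisfies
\[
|\xi'(P)-\xi(P)|\le\eta\bigl(\xi(P)+e(P)\bigr)\le(C+1)\eta\bigl(\xi(P)+\log^2N\bigr).
\]
Minimising over $P$ gives \eqref{eq:stable}. \qed

\subsection{Proof of Lemma~\ref{lem:zero}}
Let $c_\eta$ be the constant in Theorem~\ref{thm:cubic}(a) for the lengths $\xi_e+\eta$. Comparing diameters shows that $c_\eta$ is non-decreasing in $\eta$. Let $c_\nu$ be its limit as $\eta\to0$. By \eqref{eq:stable}, for small $\eta$, whp
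\[
d_\xi\le d_{\xi+\eta}\le(1+C\eta)\,d_\xi+o(k^{1/4}).
\]
As $d_\xi\le d_{\xi+\eta'}$ for every $\eta'>0$, we get $c_\eta\le(1+C\eta)c_\nu$, and so $c_\nu>0$. By (M1), the GHP distance between $k^{-1/4}\cdot M_k^\xi$ and $k^{-1/4}\cdot M_k^{\xi+\eta}$ is at most $C\eta k^{-1/4}\diam(M_k^{\xi+1})+o_p(1)$. Let first $k\to\infty$ and then $\eta\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:conc}}
Put $b=\log^3k$ and $h=k^{1/3}$. Let $f_{uv}$ be the minimum of $\sum_{e\in P}\min\{\xi_e,b\}$ over the $u$--$v$ paths $P$ with at most $h$ edges, and let $\bar d_M(u,v)$ be its median.

Suppose that \eqref{eq:paths} holds and $k$ is large. Then all lengths are at most $b$, all distances are $O(k^{3/10})$, and so all shortest paths have at most $h$ edges. Hence $d_\xi(u,v)=f_{uv}$ for all $u,v$. By Theorem~\ref{thm:tal},
\[
\PP\bigl[|f_{uv}-\bar d_M(u,v)|\ge k^{1/5}\bigr]\le4\exp\bigl(-k^{1/15}/(4\log^6k)\bigr).
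\]
A union bound over the pairs completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:mass}}
Fix $\eta>0$. As a function of $G_n$ alone, choose a partition of $V(G_n)$ into as few sets of $\dgr$-diameter at most $\eta s_n$ as possible. By (M3) and the comparison of the metrics, it has $O_p(1)$ parts. Whp each part has $d_\xi$-diameter at most $(C+1)\eta s_n$. The two measures agree on each part up to $o_p(1)$. Now apply (M2) and let $\eta\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:skeleton}}
\emph{Small cuts are unbalanced.} Cutting a bond with two edges gives two networks. So the multigraphs with a marked such bond, with sides of $2i$ and $2(\ell-i)$ vertices, have total weight $O(ia_i\cdot(\ell-i)a_{\ell-i})$. Cutting a bridge and ending each half in a new vertex with a loop gives two cubic multigraphs, each with a marked loop. The corresponding weight is $O(ia_i\cdot(\ell+1-i)a_{\ell+1-i})$. By \eqref{eq:count}, the expected number of bonds with at most two edges and more than $\ell^{3/4}$ vertices on each side is
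\[
O\Bigl(\ell\sum_{i\ge\ell^{3/4}/2}i^{-5/2}\Bigr)=O(\ell^{-1/8}).
\]
Assume that there is no such bond.

\emph{Existence.} Call a connected vertex set $A$ \emph{small} if $|\partial A|\le2$ and $|A|\le\ell$. Then in fact $|A|\le\ell^{3/4}$. This is clear if the complement of $A$ is connected. If not, the complement has two components, each attached by a bridge. The larger has at least $\ell/2$ vertices, so $A$ lies on the side of its bridge that has at most $\ell^{3/4}$ vertices.

Let $A$ and $B$ be distinct maximal small sets. If they intersect, then edges lead from $A\cap B$ to both $A\setminus B$ and $B\setminus A$, and hence
\[
|\partial(A\cup B)|\le|\partial A|+|\partial B|-|\partial(A\cap B)|\le2 .
\]
The same bound holds if they are disjoint and adjacent. In either case $A\cup B$ would be small. So the maximal small sets are disjoint and non-adjacent. Each has $|\partial A|=2$, for otherwise we could add to $A$ the outer end of its bridge.

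Replace each maximal small set and its two outgoing edges by one edge. This gives a connected cubic planar multigraph $M$. A bond of $M$ with at most two edges would yield such a bond of $K_{\ell,0}$ with vertices of $M$ on both sides. One side would be a small set containing a vertex of $M$, which is impossible. So $M$ is $3$-edge-connected. It has $\Omega(\ell^{1/4})$ vertices, hence it is simple and $3$-connected. Each replaced piece is a network, because its poles are also joined by a path outside it.

\emph{Uniqueness.} In any representation by a $3$-connected graph $M$ and networks, $V(M)$ is a class of the equivalence relation `not separated by at most two edges', and it determines the representation. Every other class lies inside one network. So the vertices of a second skeleton would all be inner vertices of one network $N$ of the first. The remaining vertices, at least $2\ell-\ell^{3/4}$ of them, form a connected set that avoids the second skeleton. They would all lie in one of its networks, which is too small. \qed

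\subsection{Proof of Lemma~\ref{lem:free}}
Let $m_k$ be the total weight of the $3$-connected cubic planar graphs with $2k$ vertices. By uniqueness of the skeleton, the probability that $K_{\ell,0}$ has a skeleton with $2k$ vertices and that an event $\mathcal E$ occurs equals
\begin{equation}\label{eq:transfer}
\frac{m_k\rho^kD^{3k}}{a_\ell\rho^\ell}\ \PP_k\Bigl[\mathcal E\cap\mathcal B\cap\Bigl\{k+\sum_e|N_e|=\ell\Bigr\}\Bigr].
\end{equation}
The last two events depend only on the networks and are symmetric in them. This proves the first sentence of the lemma.

The numerator $m_k\rho^kD^{3k}$ counts all cubic multigraphs together with a representation over a $3$-connected graph with $2k$ vertices, a multigraph with $2i$ vertices having an extra factor $\rho^i$. Such a multigraph has at most $i$ representations, because the sets $V(M)$ are disjoint. So the numerator is at most $\sum_iia_i\rho^i<\infty$. By \eqref{eq:count}, the expression \eqref{eq:transfer} is $O(\ell^{7/2})\,\PP_k[\mathcal E\cap\mathcal B]$. Summing over $k\le\ell$ proves (a).

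For (b), work in the free model with $M$ fixed. Replace $g_e(N_e)$ by $0$ if $N_e$ has more than $\ell^{3/4}$ inner vertices. This has no effect on $\mathcal B$, and it changes each mean by $o(1)$, uniformly. The new variables are independent, they are $O(\ell^{3/4})$, and each has variance $O(\ell^{3/4})$. By Bernstein's inequality, their sum deviates from its mean by $\eta\ell$ with probability $\exp(-\Omega(\ell^{1/4}))$, for fixed $\eta>0$. Now (b) follows from (a). Taking $g_e(N)=|N|$ gives $\ell=k+3k\,\EE|\mathbf N|+o_p(\ell)$. \qed

\subsection{Proof of Lemma~\ref{lem:pole}}
It suffices to show that the graph distance between the poles has an exponential tail, because we can then sum the exponential lengths along a shortest path.

Let $N$ have pole distance at least $h+2$. Draw $N$ in the plane together with an edge joining the poles. This edge is not a bridge, so the boundary walk of a face next to it contains a path $P$ between the poles, with its edges in order. Choose $q\le h$ edges of $P$ other than the first and the last. There are at least $\binom hq$ choices.

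Subdivide the chosen edges, in order, by vertices $u_1,\dots,u_q$. Subdivide the first and last edges of $P$ by $w_0$ and $w_{q+1}$. Inside the face, add a path $w_0w_1\dots w_{q+1}$ and the edges $w_iu_i$ for $1\le i\le q$. We obtain a network of size $|N|+q+1$, in which we mark the path that starts at the first pole and runs through $w_0,\dots,w_{q+1}$.

The marked network determines $N$ and the chosen edges. A network has at most $2^{q+1}$ paths with $q+2$ edges starting at its first pole. Comparing weights gives
\[
\binom hq\rho^{q+1}\,\PP[\text{the pole distance of }\mathbf N\text{ is at least }h+2]\le2^{q+1}.
\]
Take $q=\lfloor ch\rfloor$ with $c=\min\{1,\rho/6\}$. Then $\binom hq\ge(6/\rho)^q$, so the probability is at most $(2/\rho)3^{-q}$. \qed

\subsection{Proof of Theorem~\ref{thm:kernel0}}
Write $K=K_{\ell,0}$. The statement about loops is Lemma~\ref{lem:free}(b) with $g_e=\lambda$.

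\emph{Distances on the skeleton.} For $e\in E(M)$ let $\xi_e$ be the $E$-distance between the poles of $N_e$, measured within $N_e$. On $V(M)$, the metric of $K^E$ equals $d_\xi$. In the free model the $\xi_e$ are independent, with the admissible law $\nu$ of Lemma~\ref{lem:pole}.

Let $\xi'$ be a fresh family of independent lengths with law $\nu$ on the same graph $M$. By Lemmas~\ref{lem:zero} and~\ref{lem:free},
\begin{equation}\label{eq:fresh}
\ell^{-1/4}\cdot M^{\xi'}\Rightarrow\kappa_1\cdot\Sph,\qquad\text{where }\kappa_1=\alpha^{1/4}c_\nu .
\end{equation}
Whp $k\ge\alpha\ell/2$, and $M$ has graph diameter at most $k^{3/10}$ by Theorem~\ref{thm:cubic}(a). Lemma~\ref{lem:conc} then applies to $\xi'$ directly, and to $\xi$ through Lemma~\ref{lem:free}(a). Both $d_\xi$ and $d_{\xi'}$ are thus close to $\bar d_M$, and whp
\begin{equation}\label{eq:close}
\max|d_\xi-d_{\xi'}|\le2k^{1/5}.
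\end{equation}
In the same way, Lemma~\ref{lem:paths} gives $\max_e\xi_e=O(\log^2\ell)$ whp.

\emph{The networks are shallow.} Fix $\eta>0$. If a vertex is at graph distance more than $\eta\ell^{1/4}$ from $V(M)$, then the ball of that radius around it lies inside one network and has mass at most $\ell^{-1/4}$. By Theorem~\ref{thm:cubic}(b) and (M3), whp no such ball exists. With Lemma~\ref{lem:paths} and the bound on $\max_e\xi_e$, it follows that every vertex of every network is within $E$-distance $o_p(\ell^{1/4})$ of both its poles.

\emph{The measure.} Move half of the mass of the inner vertices of each network to each pole. By Lemma~\ref{lem:free}(b), a set $A\subseteq V(M)$ determined by $M$ then has mass
\[
\frac1{2\ell}\Bigl(|A|+\sum_ei_A(e)|N_e|\Bigr)=\frac{|A|}{2\alpha\ell}+o_p(1)=\frac{|A|}{2k}+o_p(1).
\]
By Lemmas~\ref{lem:paths} and~\ref{lem:mass}, the convergence \eqref{eq:fresh} also holds with this measure. Now \eqref{eq:close} and (M1) give $\ell^{-1/4}\cdot K^E\Rightarrow\kappa_1\cdot\Sph$. \qed

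\subsection{Proof of Lemma~\ref{lem:flip}}
There are $t_it_{i'}$ rooted triangulations whose root edge $ab$ is not flippable and in which $bcc'$ and $acc'$ contain $i$ and $i'$ vertices. So a random edge of $T_k$ has order more than $J$ with probability at most
\[
2\sum_{J<i\le(k-2)/2}\frac{t_it_{k-2-i}}{t_{k-1}}=O(J^{-3/2}),
\]
by Theorem~\ref{thm:tri}. This proves the second claim.

Now fix $i$. Let $\tau_k=t_{k-1}/(6k)$ be the total weight of the unrooted triangulations with $2k$ faces, where automorphisms preserve the orientation. Emptying the disc of an edge of order $i$ leaves a triangulation with $2(k-i-1)$ faces and a marked corner, namely $a$. The disc can be refilled in $t_i$ ways. Hence
\[
\EE u_i=6(k-i-1)\,t_i\,\tau_{k-i-1}/\tau_k\sim6kt_i(27/256)^{i+1}.
\]
In the same way, the expected number of ordered pairs of such edges with non-overlapping discs is asymptotic to $(6kt_i)^2\tau_{k-2i-2}/\tau_k\sim(\EE u_i)^2$. Triangles in a simple plane graph do not cross, so for large $k$ two overlapping discs of order $i$ coincide. These contribute only $O(k)$ pairs. Chebyshev's inequality proves the first claim. \qed

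\subsection{Proof of Lemma~\ref{lem:contract}}
Write $K=K_{\ell,0}$ and put $f(K)=\sum_S1/\res(K/S)$, summed over the acyclic sets of $d$ edges. By \eqref{eq:res}, we can generate $K_{\ell,d}$ by contracting $d$ edges in a cubic multigraph whose law has density $f/\EE f$ with respect to that of $K$. Since $f\le(3\ell)^d$, it suffices to show that $f/\ell^d$ converges in probability to a positive constant. The density then tends to $1$ in $L^1$.

For an edge $e$ that is not a loop, put $r(e)=\res(K/e)$. Let $W=\sum_e1/r(e)$, summed over these edges. We prove two claims.
\begin{enumerate}
\item[(i)] $W/\ell$ converges in probability to a constant $w$.
\item[(ii)] Let $e_1,\dots,e_d$ be independent uniform edges of $K$. Whp either one of them is a loop, or they are pairwise disjoint and $\res(K/\{e_1,\dots,e_d\})=\prod_ir(e_i)$.
\end{enumerate}
At least $2\ell-1$ edges are not loops and $r(e)\le3$, so $w>0$. The two claims give $f=(w\ell)^d/d!+o_p(\ell^d)$, as required.

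\emph{Pods.} Call a side $A$ of a bond with at most three edges a \emph{pod}. A multigraph with a pod is planar if and only if both multigraphs obtained by contracting one side of the bond are planar. Indeed, at most three edges have only one cyclic order up to reflection, so the two drawings can be glued.

Let $e$ have both ends in a pod $A$, and let $S$ be an acyclic set of edges with no end in $A$. Resolving keeps both sides connected, so planarity can be tested on each side separately. Therefore $r(e)$ depends only on the multigraph obtained by contracting the complement of $A$, and
\begin{equation}\label{eq:factor}
\res\bigl(K/(S\cup\{e\})\bigr)=r(e)\res(K/S).
\end{equation}
For the same reason, replacing a network by an edge does not affect planarity. So if $S$ consists of skeleton edges with trivial networks, then $\res(K/S)=\res(M/S)$.

\emph{Three types of edges.} Let $T$ be the dual of $M$.

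\emph{Type 1:} $e$ lies in a non-trivial network $N$. The inner vertices of $N$ together with a suitable pole form a pod containing $e$. So $r(e)$ depends only on $N$ and on the position of $e$ in it.

\emph{Type 2:} $e$ is a skeleton edge with a trivial network, and its dual edge $ab$ is not flippable. The faces of the disc form a pod of $M$ containing $e$. Adding the networks on its inner edges gives a pod of $K$. The faces inside $acc'$ and those inside $bcc'$ also form pods of $M$, and contracting both leaves $K_4$. Every multigraph on four vertices is planar, so $r(e)=3$.

\emph{Type 3:} $e$ is a skeleton edge with a trivial network, and its dual edge is flippable. Let $S$ be a set of such edges whose quadrangles are pairwise vertex-disjoint, and delete their duals from $T$. All faces are then bounded by cycles. Two faces meet in at most a vertex or an edge, because opposite corners of a quadrangle are non-adjacent. So the resulting graph is $3$-connected (see \cite{MT}), and so is its dual $M/S$. By Whitney's theorem, the cyclic order at each vertex of $M/S$ is unique up to reflection. A resolution is planar exactly when it pairs consecutive half-edges at every vertex of degree four. Hence $\res(K/S)=2^{|S|}$, and in particular $r(e)=2$.

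\emph{Proof of (i).} For a non-trivial network $N$, let $g_e(N)$ be the sum of $1/r$ over its non-loop edges. This does not depend on $e$ and is at most $3|N|+1$. For the trivial network, let $g_e$ be $1/2$ if the dual of $e$ is flippable, and $1/3$ otherwise. Then $W=\sum_{e\in E(M)}g_e(N_e)$. By Lemma~\ref{lem:flip}, the proportion of flippable edges of $T$ converges in probability. Now (i) follows from Lemma~\ref{lem:free}(b).

\emph{Proof of (ii).} Let $\bar e_i$ be the skeleton edge whose network contains $e_i$. Every network has $O(\ell^{3/4})$ edges, so whp the $\bar e_i$ are distinct. Given this and $M$, they form a uniform tuple of distinct edges of $M$, by Lemma~\ref{lem:free}. So whp the following hold.
\begin{itemize}
\item Each $\bar e_i$ with a non-flippable dual has order at most $\log\log k$, by Lemma~\ref{lem:flip}.
\item The $\bar e_i$ are at mutual distance more than $10\log\log k$ in $M$, because $M$ is cubic.
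\item Their quadrangles are pairwise vertex-disjoint, by the degree bound in Theorem~\ref{thm:tri}.
\end{itemize}
The pod of each $e_i$ of type 1 or 2 then contains no end of any other $e_{i'}$. Remove these edges from the set one at a time using \eqref{eq:factor}. The remaining edges have type 3 and contribute a factor $2$ each. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:kernel}}
Take the coupling of Lemma~\ref{lem:contract}, and then assign the lengths independently. Contracting the $d$ edges changes all distances by at most their total length, which is $O_p(1)$. It changes the measure by $O(1/\ell)$ and the number of loops by $O(1)$. Now apply Theorem~\ref{thm:kernel0}. \qed

\subsection{Proof of Lemma~\ref{lem:dj}}
We construct a graph with parameters $d$ and $j$ in four steps.
\begin{itemize}
\item Choose a kernel with $e=3\ell-d$ numbered and oriented edges.
\item Distribute $j-(2\ell-d)$ subdividing vertices over its edges, in $\binom{j+\ell-1}{e-1}$ ways.
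\item Label the $j$ core vertices, in $(n)_j=n!/(n-j)!$ ways.
\item Choose a forest on $[n]$ rooted at these vertices, in $jn^{n-j-1}$ ways.
\end{itemize}
Each graph arises exactly $2^ee!$ times, but some outcomes are not simple. So the number of graphs is at most
\[
a_{\ell,d}\binom{j+\ell-1}{3\ell-d-1}(n)_j\,j\,n^{n-j-1}.
\]
Put $y=j+\ell$, $y_0=\sqrt{3\ell n}$, $g(y)=y^{3\ell}\exp(-y^2/(2n))$, and $B=a_\ell n^{n-1}/(3\ell-1)!$. By \eqref{eq:adbound} and $(n)_j\le n^j\exp(-j(j-1)/(2n))$, this number is at most
\begin{equation}\label{eq:upper}
B\,g(y)\,\frac{(9\ell^2/y)^d}{d!}\exp\Bigl(\frac{(\ell+1)y}{n}\Bigr).
\end{equation}
The function $\log g$ has its maximum at $y_0$. Its second derivative is at most $-1/n$ everywhere, and at least $-2/n$ for $y\ge y_0$. Our assumption on $\ell$ makes each of $\ell^2/y_0$, $\ell y_0/n$, and $y_0^3/n^2$ bounded.

For a lower bound on the total count, take $d=0$ and $y_0\le j\le y_0+\sqrt n$, and put at least two vertices on every edge. All these outcomes are simple. The number of distributions is
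\[
\binom{j-5\ell-1}{3\ell-1}\ge\frac{(j-8\ell)^{3\ell-1}}{(3\ell-1)!}\ge\frac{c\,j^{3\ell-1}}{(3\ell-1)!},
\]
and $(n)_j\ge c\,n^j\exp(-j^2/(2n))$. So there are at least $cB\sqrt n\,g(y_0)$ graphs in total.

Dividing \eqref{eq:upper} by this, a pair $(d,j)$ with $y\ge y_0/100$ has probability at most
\[
\frac{C^{d+1}}{d!\,\sqrt n}\exp\Bigl(-\frac{(y-y_0)^2}{2n}+\frac{|y-y_0|}{\sqrt n}\Bigr).
\]
For $\ell\le y<y_0/100$ we have $\sum_d(9\ell^2/y)^d/d!\le\exp(9\ell)$ and $g(y)\le100^{-3\ell}\exp(3\ell/2)\,g(y_0)$. These values therefore have total probability $O(\sqrt\ell\exp(-3\ell))=o(1)$. Hence $d=O_p(1)$ and $y=y_0+O_p(\sqrt n)$. As $\ell$ and $\sqrt n$ are $o(y_0)$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:urn}}
By the construction in the previous proof, the kernel and its subdivision are uniform among the pairs that give a simple graph. This means that every loop receives at least two vertices and that no two parallel edges both receive none. First consider the uniform law on the pairs that satisfy the condition on loops only.

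Let $e=3\ell-d$. A kernel with $\lambda$ loops has $b(\lambda)=\binom{j+\ell-1-2\lambda}{e-1}$ such subdivisions. Uniformly in $\lambda\le3\ell$,
\[
\frac{b(\lambda)}{b(0)}=\prod_{i=1}^{e-1}\Bigl(1-\frac{2\lambda}{j+\ell-i}\Bigr)=\exp\Bigl(-\frac{2\lambda e}{j}+o(1)\Bigr),
\]
because $\ell^3/j^2=o(1)$. We have $\ell e/j=O(1)$, and $\lambda(K_{\ell,d})=(\lambda_0+o_p(1))\ell$ by Theorem~\ref{thm:kernel}. So the density of the kernel with respect to $K_{\ell,d}$ is bounded and tends to $1$ in probability. The two can be coupled to agree whp.

Given the kernel, put two vertices on each loop. The other $J=j-O(\ell)$ vertices form a uniform composition $(X_1,\dots,X_e)$ of $J$. This is the P\'olya urn with $e$ colours after $J$ draws, as in \cite{KM}. Two given entries both vanish with probability at most $(e/J)^2$, and there are $O(\ell)$ pairs of parallel edges. So the condition on parallel edges fails with probability $O(\ell^3/j^2)=o(1)$, and imposing it changes the law by $o(1)$ in total variation.

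The urn is a mixture of multinomial laws. Take independent exponential variables $E_1,\dots,E_e$ with sum $\Sigma$, and let $(X_i)$ be multinomial with $J$ trials and probabilities $E_i/\Sigma$. Here $J/\Sigma=(1+o_p(1))\theta$. Given the $E_i$ with $J/\Sigma\le2\theta$, Bernstein's inequality shows that, for fixed $\eta\in(0,1)$,
\[
\PP\bigl[|X_i-JE_i/\Sigma|>\eta\theta(E_i+1)\bigr]\le2\exp(-c\eta^2\theta).
\]
Since $\theta=\Omega(\ell)$, a union bound over the edges applies. The length of the $i$-th edge differs from $X_i$ by at most $3$. Letting $\eta$ tend to $0$ slowly completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:trees}}
Given the core, the trees form a uniform forest on $[n]$ rooted at the $j$ core vertices. Generate it by Wilson's algorithm \cite{Wi}, with walks that jump to a uniform vertex at each step, starting from three independent uniform vertices.

Each walk stops at a uniform vertex of the current forest, independently of its earlier steps. The numbers of vertices added by the first two walks are dominated by independent geometric variables $Z_1,Z_2$ of mean $n/j$. So the three starting vertices end up in the same tree with probability at most
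\[
j^{-2}\,\EE\bigl[(1+Z_1)(1+Z_1+Z_2)\bigr]=O(n^2/j^4)=O(\ell^{-2}).
\]
In other words,
\begin{equation}\label{eq:third}
\EE\sum_vY_v^3=O(n^3/\ell^2).
\end{equation}

Given their vertex sets, the trees are uniform. The height of a uniform rooted labelled tree with $y$ vertices has sixth moment $O(y^3)$ \cite{ADJ}. By \eqref{eq:third}, some tree is higher than $\eta n^{1/2}\ell^{-1/4}$ with probability $O(\eta^{-6}\ell^{-1/2})$. This proves the first claim.

Given the core, the $Y_v$ are exchangeable with sum $n$, so their covariances are non-positive. Hence $\sum_{v\in A}Y_v/n$ has mean $|A|/j$ and variance at most $\EE\sum_v(Y_v/n)^2$. This is $O(1/\ell)$ by \eqref{eq:third} and the Cauchy--Schwarz inequality, which proves the second claim. \qed

\section{Discussion}\label{sec:discussion}

Our results do not cover the second phase transition $m=n+o(n)$. The obstacle is the deficiency, whose natural order in $H(n,\ell)$ is $\ell^{3/2}n^{-1/2}$. It is unbounded once $\ell\gg n^{1/3}$, and Lemma~\ref{lem:contract} then no longer applies. The deficiency remains small compared with the size of the kernel as long as $\ell=o(n)$, which suggests the following.

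\begin{conjecture}
Theorem~\ref{thm:conn} holds, with the same constant $\kappa_0$, whenever $\ell\to\infty$ and $\ell=o(n)$.
\end{conjecture}

For $m=n+O(n^{3/5})$ the giant component has excess of order $n^{3/5}$ \cite{KL,KMS}, so the conjecture would give diameter $\Theta_p(n^{7/20})$ there. For $m=n+t$ with $n^{3/5}\ll t\ll n$ it predicts the order $n^{1/2}t^{-1/4}$. This would join the exponent $5/12$ found here to the exponent $1/4$ of \cite{CFGN}.

We also do not know the value of $\kappa$. It is determined by $c_0$, $\alpha$, and the time constant $c_\nu$ of a first-passage percolation problem, for which we have no closed form.

Finally, Theorem~\ref{thm:known} holds on every orientable surface of fixed genus \cite{KMS}. We expect the giant component there to converge, at the same scale, to the Brownian surface of that genus. The main missing ingredient is an analogue of Theorem~\ref{thm:cubic} in positive genus.

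\begin{thebibliography}{99}\small

\bibitem{AA} L.~Addario-Berry and M.~Albenque. The scaling limit of random simple triangulations and random simple quadrangulations. \emph{Ann. Probab.} 45 (2017).

\bibitem{ABG} L.~Addario-Berry, N.~Broutin, and C.~Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields} 152 (2012).

\bibitem{ADJ} L.~Addario-Berry, L.~Devroye, and S.~Janson. Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees. \emph{Ann. Probab.} 41 (2013).

\bibitem{AW} L.~Addario-Berry and Y.~Wen. Joint convergence of random quadrangulations and their cores. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{AFL} M.~Albenque, \'E.~Fusy, and T.~Leh\'ericy. Random cubic planar graphs converge to the Brownian sphere. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{CFGN} G.~Chapuy, \'E.~Fusy, O.~Gim\'enez, and M.~Noy. On the diameter of random planar graphs. \emph{Combin. Probab. Comput.} 24 (2015).

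\bibitem{CKM} N.~Curien, I.~Kortchemski, and C.~Marzouk. The mesoscopic geometry of sparse random maps. \emph{J. \'Ec. polytech. Math.} 9 (2022).

\bibitem{CLG} N.~Curien and J.-F.~Le Gall. First-passage percolation and local modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).

\bibitem{DKLP} J.~Ding, J.~H.~Kim, E.~Lubetzky, and Y.~Peres. Diameters in supercritical random graphs via first passage percolation. \emph{Combin. Probab. Comput.} 19 (2010).

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960).

\bibitem{GWa} Z.~Gao and J.~Wang. Enumeration of rooted planar triangulations with respect to diagonal flips. \emph{J. Combin. Theory Ser. A} 88 (1999).

\bibitem{GWo} Z.~Gao and N.~C.~Wormald. Sharp concentration of the number of submaps in random planar triangulations. \emph{Combinatorica} 23 (2003).

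\bibitem{GN} O.~Gim\'enez and M.~Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{JKLP} S.~Janson, D.~E.~Knuth, T.~{\L}uczak, and B.~Pittel. The birth of the giant component. \emph{Random Structures Algorithms} 4 (1993).

\bibitem{KL} M.~Kang and T.~{\L}uczak. Two critical periods in the evolution of random planar graphs. \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{KM} M.~Kang and M.~Missethan. Longest and shortest cycles in random planar graphs. \emph{Random Structures Algorithms} 60 (2022).

\bibitem{KMS} M.~Kang, M.~Mo{\ss}hammer, and P.~Spr\"ussel. Phase transitions in graphs on orientable surfaces. \emph{Random Structures Algorithms} 56 (2020).

\bibitem{KoM} I.~Kortchemski and C.~Marzouk. Large deviation local limit theorems and limits of biconditioned planar maps. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{LG} J.-F.~Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41 (2013).

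\bibitem{LPW} T.~{\L}uczak, B.~Pittel, and J.~C.~Wierman. The structure of a random graph at the point of the phase transition. \emph{Trans. Amer. Math. Soc.} 341 (1994).

\bibitem{MSW} C.~McDiarmid, A.~Steger, and D.~J.~A.~Welsh. Random planar graphs. \emph{J. Combin. Theory Ser. B} 93 (2005).

\bibitem{Mi} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210 (2013).

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{NRR} M.~Noy, V.~Ravelomanana, and J.~Ru\'e. On the probability of planarity of a random graph near the critical point. \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{RW} O.~Riordan and N.~Wormald. The diameter of sparse random graphs. \emph{Combin. Probab. Comput.} 19 (2010).

\bibitem{St1} B.~Stufler. The scaling limit of random cubic planar graphs. \emph{J. Lond. Math. Soc.} 110 (2024).

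\bibitem{St2} B.~Stufler. First-passage percolation on random simple triangulations. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 21 (2024).

\bibitem{St3} B.~Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063 (2026).

\bibitem{Ta} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995).

\bibitem{Tu} W.~T.~Tutte. A census of planar triangulations. \emph{Canad. J. Math.} 14 (1962).

\bibitem{Wi} D.~B.~Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proc. 28th ACM Symposium on Theory of Computing}, 1996.

\end{thebibliography}

\end{document}
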